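\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{\bf A Quantitative Arrow of Time in Unconfined Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour has argued that an unconfined gravitating universe has an arrow of time on each side of its Janus point: its complexity rises and its entaxy falls. The existing arguments are asymptotic and do not say how long one must wait for the arrow. I prove that, at zero energy and for any $N\ge3$ masses, the complexity exceeds $\varepsilon$ times the expansion factor throughout the entire history, except with probability at most a constant times an explicit power of $\varepsilon$. Nothing is assumed about singularities, bound subsystems or central configurations. At negative energy, almost every solution is either recurrent or has both arrows. At positive energy, an open set of solutions has neither.
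\end{abstract}

\section{Introduction}

This paper concerns the central claim of Barbour's essay \cite{barbour}, which draws on his work with Koslowski and Mercati \cite{prl,entaxy}. In the Newtonian $N$-body problem with zero energy, the size of the system typically passes through a single minimum, the \emph{Janus point} $J$. The claim is that in both directions away from $J$ a scale-invariant \emph{complexity} grows, while a count of shapes called \emph{entaxy} decreases. I will turn this into an inequality that holds at every instant, with a bound on the probability that it fails. I will also examine the other energies. I do not treat the entropy of subsystems.

A simple example shows what kind of result is possible. Three bodies can move on parabolas while always forming an equilateral triangle. This solution has zero energy and a Janus point, but its complexity never changes. Nearby solutions imitate it for as long as one pleases. There can therefore be no growth law common to all solutions. Nor is it enough to know that the exact exceptions have measure zero, since an observer lives at a finite distance from $J$. One needs to know \emph{how improbable a long delay is}. Theorem~\ref{main} shows that the probability falls as a power of the expansion factor.

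\section{Properties of Scale and Shape}

Set Newton's constant and the total mass equal to 1. Let $N\ge3$, and let $m\le1/3$ be the smallest mass. The centre-of-mass configurations $x=({\bf x}_a)$, ${\bf x}_a\in\mathbb R^3$, form a space $X$ of dimension $3N-3$ with inner product $\langle x,y\rangle=\sum m_a\,{\bf x}_a\cdot{\bf y}_a$. The root-mean-square length, the force function and the complexity are
\begin{equation}
R=|x|,\qquad U=\sum_{a<b}\frac{m_am_b}{r_{ab}},\qquad C=RU.
\end{equation}
The complexity depends only on the unit vector $s=x/R$, and its sublevel sets on the unit sphere are compact. Newton's law is $\ddot x=\nabla U$, the energy is $E=\frac12|\dot x|^2-U$, and $I=R^2$ obeys the Lagrange--Jacobi relation
\begin{equation}
\ddot I=4E+2U.\label{lj}
\end{equation}
Every solution is taken on its maximal interval of existence, which may be finite.

Suppose $E=0$. A minimum $R_J$ of $R$ is then unique, and it divides the solution into two halves. On either half, orient time away from $J$ and put
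\[
\lambda=R/R_J,\qquad\tau=\log\lambda,\qquad w=R^{3/2}\dot s,\qquad h=R\dot R^2.
\]
I call $\lambda$ the \emph{expansion factor}. Let $D$ be the covariant derivative and $\nabla C$ the gradient on the sphere. The energy condition and the tangential equation $D(R^2\dot s)/dt=\nabla C/R$ give
\begin{equation}
\frac{ds}{d\tau}=\frac{w}{\sqrt h},\qquad
\frac{Dw}{d\tau}=\frac{\nabla C}{\sqrt h}-\frac w2,\qquad h=2C-|w|^2.\label{flow}
\end{equation}
This is an autonomous analytic system for the \emph{state} $(s,w)$ in the region $h>0$. It implies
\begin{equation}
\frac{dh}{d\tau}=|w|^2\ge0,\qquad C\ge\frac h2.\label{mono}
\end{equation}
The variables are McGehee's, and the monotonicity goes back to Sundman \cite{mcgehee,chenciner}.

The equilibria of (\ref{flow}) are the states $(s_0,0)$ with $\nabla C(s_0)=0$. Such shapes are the \emph{central configurations}. Whether they are finite in number up to rotation is not known in general. However, $C$ is semialgebraic, so by the semialgebraic Sard theorem \cite{bcr} it has finitely many critical \emph{values} $c_1<\dots<c_k$, with $c_1=\min C>0$.

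Following \cite{entaxy}, I label solutions by their \emph{mid-point data}: the shape at $J$ and the direction in which it is changing. Two ensembles can be treated together.
\begin{itemize}
\item In the \emph{relational} ensemble of \cite{prl,entaxy}, the angular momentum vanishes. Shape space $\sf S$ consists of the non-collinear $s$ modulo rotations and has dimension $n=3N-7$. The vector $w$ lies in the space $H_s$ of tangent vectors orthogonal to all rotations $\Omega\times s$.
\item In the \emph{unconstrained} ensemble, the angular momentum is arbitrary. Here $\sf S$ is the collision-free part of the sphere, $n=3N-4$, and $H_s$ is the whole tangent space.
\end{itemize}
In both cases $\sf S$ has finite Riemannian volume (see Sec.~\ref{ent}). Let $P$ be the product of the normalized volume and the uniform distribution of directions. For each solution define
\[
\kappa=\inf C/\lambda,
\]
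the infimum being over the whole of both halves. Thus $C\ge\kappa\lambda$ at every instant.

\begin{theorem}\label{main}
Let $E=0$. In either ensemble, for every exponent
\begin{equation}
0<\alpha<\alpha_0=\frac{n/2}{\left(1+\frac{n}{N-2}\right)^k-1}
\end{equation}
there is a constant $K$, depending only on $\alpha$ and the masses, such that
\begin{equation}
P(\kappa<\varepsilon)\le K\varepsilon^\alpha\qquad\text{for all }\varepsilon>0.\label{tail}
\end{equation}
The mid-point data with $\kappa=0$ have Hausdorff codimension at least $N-2$. In every other solution, $C\to\infty$ at both ends.
\end{theorem}

The bound evidently extends to any measure with bounded density relative to $P$. Below, $K$ and $c$ denote positive constants that are independent of the solution and may change from line to line.

\section{Asymptotic Arguments}

The growth of complexity was deduced in \cite{prl} from Marchal and Saari's classification of motions as $t\to\infty$ \cite{ms}, with the provisos that a bound subsystem forms and that no particle escapes in finite time. A recent account likewise restricts the statement to generic complete solutions \cite{bll}. The parabolic solutions, in which $C$ stays bounded, were studied by Saari and Hulkower \cite{sh}. Wang and Yu have now shown that each converges in shape to a single central configuration \cite{wy}. The qualitative picture of eventual growth in typical complete solutions is due to these authors.

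Two things limit this approach. First, escape in finite time does occur \cite{xia}, and for $N\ge5$ it is still not known to be improbable \cite{quaschner}. Second, the asymptotic theorems contain constants and starting times that depend on the solution in an uncontrolled way. They give no probability at any finite epoch.

The proof below avoids both difficulties. I first show that once $h$ passes a fixed threshold, linear growth of $C$ is guaranteed, whatever happens afterwards. I then show that a solution can stay below the threshold only by lingering near central configurations, and that each of these is unstable in at least $N-2$ directions. Liouville's theorem converts the instability into (\ref{tail}).\footnote{The idea that instability of a self-similar zero-energy motion produces a power law is familiar from Wannier's theory of threshold ionization \cite{wannier}.} To my knowledge, the bound (\ref{tail}) and the count $N-2$ for arbitrary spatial configurations are new.

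\section{The Effect of Rapid Expansion}

Close encounters make individual accelerations arbitrarily large, so we need a measure of size that ignores them. For a nonempty proper subset $A$ of the particles, let $m_A$ be its mass and
\[
{\bf d}_A=\frac{\sum_{a\in A}m_a{\bf x}_a}{m_A(1-m_A)}
\]
the vector from the centre of mass of the remaining particles to that of $A$. Put $\rho=\max_A|{\bf d}_A|$. This is a norm on $X$, and
\begin{equation}
R\le\rho\le\Lambda R,\qquad\Lambda=\sqrt{2/m}.\label{norm}
\end{equation}
Indeed, one-particle sets give $\rho\ge\max|{\bf x}_a|\ge R$, while $R^2\ge m_A(1-m_A)|{\bf d}_A|^2\ge\frac m2|{\bf d}_A|^2$. The following criterion is in the tradition of Marchal's tests of escape, which also use a one-dimensional projection \cite{marchal,ms}.

\begin{lemma}\label{escape}
At any energy, suppose that at some instant the right derivative $\dot\rho$ is positive and $\dot\rho^2-1/(2m^2\rho)=u^2$ with $u>0$. Then $\dot\rho\ge u$ for as long as the solution exists.
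\end{lemma}

\begin{proof}
Fix any instant and a maximizing set $A$. Let ${\bf e}={\bf d}_A/\rho$ and $\xi_a={\bf e}\cdot{\bf x}_a$. The quantity
\[
\sum_{a\in B}m_a\xi_a-\rho\,m_B(1-m_B)
\]
is non-positive for every set $B$, including the empty and full sets, and it vanishes for $B=A$. Removing $a$ from $A$, or adding $b\notin A$, therefore gives
\[
\xi_a\ge\rho(1-2m_A+m_a),\qquad \xi_b\le\rho(1-2m_A-m_b).
\]
Hence $r_{ab}\ge2m\rho$ whenever $a\in A$ and $b\notin A$. The total force on $A$ is then at most $m_A(1-m_A)/(2m\rho)^2$, and so $|\ddot{\bf d}_A|\le1/(4m^2\rho^2)$.

The smooth function ${\bf e}\cdot{\bf d}_A(t)$ touches $\rho(t)$ from below at the chosen instant. Let $\ddot\psi=1/(4m^2\rho^2)$. At every instant, $\rho+\psi$ is touched from below by a $C^2$ function whose second derivative there is non-negative. Thus $\rho+\psi$ is convex. It follows that $\dot\rho$ can jump only upwards, and that $d\dot\rho\ge-dt/(4m^2\rho^2)$ as measures. Consequently $\dot\rho^2-1/(2m^2\rho)$ is non-decreasing while $\dot\rho>0$, and $\dot\rho$ never falls below $u$.
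\end{proof}

\begin{lemma}\label{trigger}
Let $h_*=4m^{-5/2}$. If an expanding solution with $E=0$ has $h\ge h_*$ at size $R_0$, then $C\ge R/(7R_0)$ at all later times.
\end{lemma}

\begin{proof}
By (\ref{mono}), $h\ge h_*$ from then on. While $R\le2\Lambda R_0$, we have $C\ge h_*/2\ge2\Lambda\ge R/R_0$.

Suppose the size $2\Lambda R_0$ is reached. Since $\dot R\ge\sqrt{h_*/R}$, this takes a time at most $2(\Lambda R_0)^{3/2}/\sqrt{h_*}$. Meanwhile $\rho$ increases by at least $\Lambda R_0$, by (\ref{norm}). At some intermediate instant, therefore, $\dot\rho>0$ and
\[
\dot\rho^2\ge\frac{h_*}{4\Lambda R_0}=\frac1{\sqrt2\,m^2R_0}.
\]
As $\rho\ge R_0$, Lemma~\ref{escape} applies with $u^2\ge1/(5m^2R_0)$. Because $\rho$ is a norm, $\dot\rho\le\Lambda|\dot x|$. Thereafter
\[
U=\tfrac12|\dot x|^2\ge\frac{u^2}{2\Lambda^2}\ge\frac1{20mR_0}\ge\frac1{7R_0}.\qedhere
\]
\end{proof}

For a half-solution, let $\lambda_*$ be the supremum of the expansion factors reached with $h\le h_*$. Using $C\ge c_1$ before $\lambda_*$ and Lemma~\ref{trigger} after it, we obtain on the whole half
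\begin{equation}
C\ge\min(c_1,1/7)\,\lambda/\lambda_*.\label{delay}
\end{equation}
It remains to show that a large delay $\lambda_*$ is improbable.

\section{Central Configurations}

An equilibrium of (\ref{flow}) represents a solution that expands for ever with constant $C=h/2$. Lemma~\ref{trigger} therefore gives $2c_k<h_*$. In particular, the set $\mathcal E$ of equilibria is compact, a fact due to Shub \cite{shub}.

The next lemma says that a delay consists essentially of at most $k$ pauses. Its proof uses the Lyapunov function of Haraux and Jendoubi \cite{hj} and the \L ojasiewicz inequality, which was applied to the convergence of individual $N$-body orbits in \cite{mm,wy}. Here the estimate must be uniform over all orbits. The form of the inequality I need is this \cite[Lemma 3.1]{wy}: if an analytic function $G$ equals $G_0$ on a compact set of its critical points, then near that set $|G-G_0|^\theta\le K|dG|$ for some $\theta\in(0,1)$.

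\begin{lemma}\label{pauses}
Given a finite open cover of $\mathcal E$, there is a number $T_0$ with the following property. If $\lambda_*>\e^T$, then the range $0\le\tau\le T$ contains $k$ disjoint intervals, some possibly empty, of total length at least $T-T_0$, during each of which the state stays in one member of the cover.
\end{lemma}

\begin{proof}
I first claim:
\begin{quote}
$(*)$ For each neighbourhood $\mathcal N$ of $\mathcal E$ there is $\delta'>0$ such that, if $h\le h_*$ on a unit $\tau$-interval and increases there by at most $\delta'$, the state lies in $\mathcal N$ throughout that interval.
\end{quote}
Otherwise, take counterexamples with $\delta'\to0$. By (\ref{mono}), each has an instant at which $|w|^2\le\delta'$, and then $2C\le h_*+\delta'$. A subsequence of the states at these instants converges to a collision-free state $(s_0,0)$. By continuous dependence, the solution through $(s_0,0)$ has $\int|w|^2d\tau=0$ on a short interval, so it is an equilibrium. Continuous dependence now gives convergence to this equilibrium on the whole unit interval, a contradiction.

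For small $\delta$, the sets $\mathcal I_j=\{\tau\in[0,T]:|h-2c_j|\le\delta\}$ are disjoint intervals, since $h$ is monotonic. Discard those shorter than 1. By $(*)$, on a remaining $\mathcal I_j$ the distance from the state to $\mathcal E_j=\mathcal E\cap\{C=c_j\}$ tends to zero with $\delta$, uniformly over all solutions.

Put $G=h+\epsilon\langle\nabla C,w\rangle$ and $\sigma^2=|w|^2+|\nabla C|^2$. For a small fixed $\epsilon>0$, on a compact neighbourhood of $\mathcal E$,
\[
\frac{dG}{d\tau}=|w|^2+\epsilon\,\frac{\Hess C(w,w)+|\nabla C|^2}{\sqrt h}-\frac\epsilon2\langle\nabla C,w\rangle\ge c\sigma^2.
\]
Both $|dG|$ and the speed of the state are at most $K\sigma$ there. The \L ojasiewicz inequality gives $|G-2c_j|^\theta\le K\sigma$ near $\mathcal E_j$. The length of the arc traced during $\mathcal I_j$ is thus at most
\[
K\int|G-2c_j|^{-\theta}\,dG\le K\sup_{\mathcal I_j}|G-2c_j|^{1-\theta},
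\]
which tends uniformly to zero with $\delta$. Fix $\delta$ so small that every such arc, being short and close to $\mathcal E$, lies in one member of the cover.

Finally, apply $(*)$ to $\mathcal N=\bigcup_j\{|h-2c_j|<\delta\}$. On each of the at most $k+1$ intervals complementary to the original $\mathcal I_j$, the function $h$ gains more than $\delta'$ in each unit of $\tau$. We may take $T_0=k+(k+1)(1+h_*/\delta')$.
\end{proof}

Next we must count unstable directions. Palmore's bound on the Morse index does this for planar configurations \cite{palmore}, and it can be proved by multiplying displacements by the imaginary unit. In space, quaternions serve the same purpose.

\begin{lemma}\label{modes}
At every collision-free configuration, the Hessian of $U$ on $X$ has at least $N-1$ non-negative eigenvalues. At a collinear configuration it has exactly $N-1$, and their eigenvectors span the displacements along the line.
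\end{lemma}

\begin{proof}
With ${\bf n}_{ab}=({\bf x}_a-{\bf x}_b)/r_{ab}$ and $\eta_{ab}=\eta_a-\eta_b$, the Hessian is
\[
Q(\eta)=\sum_{a<b}\frac{m_am_b}{r_{ab}^3}\left[3({\bf n}_{ab}\cdot\eta_{ab})^2-|\eta_{ab}|^2\right].
\]
The collinear case can be read off from this formula. In general, identify $\mathbb R^3$ with the imaginary quaternions, and let $e_0,\dots,e_3$ be the standard quaternion basis. For any quaternion $y$, the four products $ye_l$ are orthogonal and have length $|y|$. Hence, for every imaginary unit vector $\bf n$,
\[
\sum_l\big({\bf n}\cdot\operatorname{Im}(ye_l)\big)^2=|y|^2,\qquad
\sum_l|\operatorname{Im}(ye_l)|^2=3|y|^2.
\]
Take quaternions $y_a$ with $\sum m_ay_a=0$. They form a real space of dimension $4(N-1)$. Define $\eta^l\in X$ by $\eta^l_a=\operatorname{Im}(y_ae_l)$. The two identities give $\sum_lQ(\eta^l)=0$.

Let the negative eigenspace of $Q$ have codimension $p$. Requiring all four $\eta^l$ to lie in it imposes at most $4p$ linear conditions. If $p<N-1$, these have a nonzero solution $(y_a)$. The $\eta^l$ are then not all zero, so $\sum_lQ(\eta^l)<0$, a contradiction.
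\end{proof}

At a central configuration $s_0$, homogeneity makes $s_0$ an eigenvector of $Q$ with eigenvalue $2C(s_0)$. On the tangent space, $\Hess C=Q+C(s_0)|\cdot|^2$. Write the eigenvalues of $\Hess C$ as $\mu C(s_0)$. By Lemma~\ref{modes}, there are $N-2$ orthogonal eigenvectors with $\mu\ge1$. Let $Z$ be their span. Rotations have $\mu=0$, so they are orthogonal to $Z$.

In the relational ensemble, I now give each shape a uniformly random orientation. In both ensembles the volume of $\sf S$ then becomes a finite measure $\nu$ on the sphere. Let $dw$ be Lebesgue measure on $H_s$.

\begin{lemma}\label{linger}
Let $0<\Gamma<(N-2)/2$. Each equilibrium has a neighbourhood $W$ such that, for all $T\ge0$, the states that remain in $W$ for a further $\tau$-interval $T$ have $d\nu\,dw$-measure at most $K\e^{-\Gamma T}$.
\end{lemma}

\begin{proof}
Use coordinates $z=(y,p)$, the orthogonal projections of $s$ and $w$ onto the tangent space at $s_0$. The linearization $\mathcal A$ of (\ref{flow}) is
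\[
\frac{dy}{d\tau}=\frac{p}{\sqrt{2C(s_0)}},\qquad
\frac{dp}{d\tau}=\frac{\Hess C(s_0)\,y}{\sqrt{2C(s_0)}}-\frac p2.
\]
Each $\mu$ gives a $2\times2$ block with exponents $(-1\pm\sqrt{1+8\mu})/4$. If $\mu\ge1$, the larger is at least $1/2$.

Choose $\gamma$ between $\Gamma/(N-2)$ and $1/2$ that is not the real part of any exponent. Split $z=z_++z_-$ according to whether the real parts lie above or below $\gamma$. There are inner products on the two subspaces for which
\[
\langle\mathcal Az_+,z_+\rangle\ge(\gamma+c)|z_+|^2,\qquad
\langle\mathcal Az_-,z_-\rangle\le(\gamma-c)|z_-|^2.
\]
In no block is $(0,p)$ an eigenvector, so $p\mapsto(0,p)_+$ is injective on $Z$. After multiplying the second inner product by a small constant, we may assume that $q(z)=|z_+|^2-|z_-|^2$ is positive definite on $\{0\}\times Z$.

Take $W$ convex and so small that the derivative of the vector field is close to $\mathcal A$ there. The difference $\Delta$ of any two solutions in $W$ then obeys
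\begin{equation}
\frac{d}{d\tau}q(\Delta)\ge2\gamma\,q(\Delta).\label{cone}
\end{equation}

Let $Z_s$ be the orthogonal projection of $Z$ into $H_s$. I claim that $Z_s\to Z$ as $s\to s_0$. This is immediate in the unconstrained ensemble. In the relational one, we must check that every limit of unit vectors $\Omega\times s/|\Omega\times s|$ is orthogonal to $Z$. We may suppose that $|\Omega|=1$ and $\Omega\to\Omega_0$. If $\Omega_0\times s_0\ne0$, the limit is a rotation of $s_0$, and the claim holds. Otherwise $s_0$ is collinear along $\Omega_0$. The limit then displaces every particle perpendicularly to the line, whereas $Z$ displaces them along it.

After shrinking $W$, we therefore have $q(\Delta)\ge c|w-w'|^2$ for any two states $(s,w)$, $(s,w')$ in $W$ with $w-w'\in Z_s$. If both remain in $W$ for an interval $T$, then (\ref{cone}) and the boundedness of $W$ give $|w-w'|\le K\e^{-\gamma T}$. Each slice of the surviving set parallel to $Z_s$ thus has volume at most $K\e^{-(N-2)\gamma T}$. Integration over the remaining, bounded, components of $w$ and over $s$ proves the lemma.
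\end{proof}

\section{Systems with Zero Energy}

Before a pause, a solution may undergo arbitrarily close encounters, so we have no uniform bound on the derivative of the flow. Liouville's theorem supplies what is needed instead.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\pi=R^2\dot s=\sqrt R\,w$. The canonical one-form is $\dot R\,dR+\langle\pi,ds\rangle$. It reduces to $\langle\pi,ds\rangle$ both on the Janus section $\dot R=0$ and on any section $R=\text{const}$, $\dot R>0$. These sections are transverse to the flow on $E=0$. The flow from the first to the second is therefore injective and preserves $d\nu\,d\pi$ wherever it is defined.\footnote{In the relational ensemble, apply this in the symplectic quotient at zero angular momentum. Rotations act freely on every state of a motion that is non-collinear at $J$, and collinear shapes form a null set in each section. The flow commutes with rotations, so it also preserves the uniform distribution of orientations.}

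On the Janus section $|\pi|^2=2R_JC$. If $d\omega$ is the measure on directions, then
\[
d\nu\,d\pi=\tfrac12(2C)^{n/2}R_J^{n/2-1}\,dR_J\,d\nu\,d\omega.
\]
Given a set $\mathcal B$ of mid-point data, take all its rescaled copies with $1\le R_J\le\e$. Since $C\ge c_1$, they have measure at least $cP(\mathcal B)$. On the section $R=\e^i$, on the other hand,
\begin{equation}
d\nu\,d\pi=\e^{ni/2}\,d\nu\,dw.\label{liou}
\end{equation}

Fix $0<\Gamma<(N-2)/2$ and put $\beta=n/(2\Gamma)$. Cover $\mathcal E$ by finitely many of the sets $W$ of Lemma~\ref{linger}. Let $\mathcal B$ be the set of data whose forward half has $\lambda_*>\e^T$, with $T$ large. For such a half, let $T_1,\dots,T_k$ be the lengths of the pauses of Lemma~\ref{pauses}, in order of occurrence. Put $Y_0=0$ and $Y_j=T_1+\dots+T_j$. For some $j$,
\begin{equation}
T_j\ge\Theta+\beta Y_{j-1},\qquad\text{where}\quad
\Theta=\frac{\beta\,(T-T_0)}{(1+\beta)^k-1}.\label{long}
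\end{equation}
Otherwise $Y_j<(1+\beta)Y_{j-1}+\Theta$ for every $j$, which gives $Y_k<T-T_0$.

This pause begins at some $\tau_0\le T_0+Y_{j-1}$. Let $i$ be the integer with $\tau_0+1<i\le\tau_0+2$. Every copy with $1\le R_J\le\e$ crosses $R=\e^i$ at a value of $\tau$ in $(\tau_0,\tau_0+2]$. By (\ref{long}), it then remains in one of the sets $W$ for a further interval of at least
\[
T_j-2\ge\Theta+\beta i-K.
\]
By Lemma~\ref{linger} and (\ref{liou}), the copies with given $i$ and $W$ have measure at most
\[
K\e^{ni/2}\,\e^{-\Gamma(\Theta+\beta i)}=K\e^{-\Gamma\Theta}.
\]
Summation over $W$ and $i\le T+2$ gives $P(\mathcal B)\le K(T+2)\e^{-\Gamma\Theta}$. As $\Gamma$ approaches $(N-2)/2$, the ratio $\Gamma\Theta/(T-T_0)$ approaches $\alpha_0$. Hence, for each $\alpha<\alpha_0$,
\begin{equation}
P(\lambda_*>\lambda)\le K\lambda^{-\alpha}.\label{wait}
\end{equation}
The same holds for the backward half, because $P$ is invariant under reversal of the direction. With (\ref{delay}), this proves (\ref{tail}).

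If $\kappa=0$, then $\lambda_*=\infty$ on one half. The proof of Lemma~\ref{pauses} shows that this half eventually stays in one $W$ for ever. Let $F$ be the set of states of the ensemble that never leave $W$. By (\ref{cone}), $q(z-z')\le0$ for all $z,z'\in F$. Near a point of $F$, with $s$ non-collinear in the relational case, the states of the ensemble form a manifold. Its tangent space contains the variations of $w$ along $Z_s$, on which $q$ is positive definite. The chords of $F$ avoid a cone about this subspace, so $F$ lies locally in a Lipschitz graph of codimension $N-2$.

By analyticity, a relational solution is collinear only at isolated times. In either ensemble, each exceptional solution thus meets such a graph on one of the countably many sections with $\log R$ rational. The maps between sections are local diffeomorphisms, and the exceptional set is invariant under rescaling and rotation. This proves the statement about codimension.

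Finally, let $\kappa>0$. At an end where $\lambda\to\infty$, we have $C\to\infty$. If $\lambda$ stays bounded, the convexity of $I$ shows that the end occurs at a finite time. By Painlev\'e's theorem (see \cite{dq}), the smallest separation then tends to zero, and $C\ge R_JU\to\infty$.
\end{proof}

In the unconstrained ensemble, \emph{no bound that decays faster than every power is possible}. Take a planar central configuration and let its particles move on similar non-degenerate parabolas. Then $C$ is constant, and for $\tau\ge1$ the state stays in a compact part of the domain of (\ref{flow}). By Gronwall's inequality, all solutions with mid-point data within $c\,\e^{-KT}$ of this one have $C\le K$ at $\tau=T$, and hence $\kappa\le K\e^{-T}$. Therefore $P(\kappa<\varepsilon)\ge\varepsilon^{\alpha'}$ for some finite $\alpha'$ and all small $\varepsilon$.

\section{Systems with Nonzero Energy}

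In \cite{barbour}, the condition given for the two arrows is $E\ge0$, because (\ref{lj}) then makes $I$ convex. For the growth of complexity, however, it is $E\le0$ that matters.

Positive energy allows hyperbolic motions, whose persistence under perturbation has been known since Chazy \cite{chazy}. Take a collision-free inertial motion with distinct velocities. For some $d>0$, it and all nearby inertial motions satisfy $r_{ab}\ge2d(1+|t|)$. Now switch on gravity with coupling $g<d^3/2$, keeping the data at $t=0$. As long as all $r_{ab}\ge d(1+|t|)$, each acceleration is at most $g\,d^{-2}(1+|t|)^{-2}$. Each particle then deviates from its straight line by at most $g|t|/d^2$, which keeps $r_{ab}>d(1+|t|)$. This inequality therefore holds for all $t$, while $R$ grows at most linearly. For small $g$ the energy is positive, and a rescaling of time restores $g=1$. Thus \emph{an open set of positive-energy solutions has a Janus point but bounded complexity}.

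At negative energy, $I$ need not be convex, and periodic solutions exist. Nevertheless, recurrence is almost always the only obstacle. The measure-theoretic part of the following argument is Hopf's \cite{hopf}, and the improbability of permanent capture into bounded motion is classical \cite{littlewood}. Lemma~\ref{escape} allows us to include all unbounded motions as well, for every $N$.

\begin{theorem}\label{neg}
For Lebesgue-almost every initial condition with $E<0$, one of the following holds.
\begin{enumerate}
\item The solution exists for all time and returns arbitrarily close to its initial position and velocity as $t\to+\infty$ and as $t\to-\infty$.
\item At both ends $R\to\infty$. If $R_J$ is the least value of $R$ and $\lambda=R/R_J$, then $C\ge|E|R_J\,\lambda$ throughout.
\end{enumerate}
\end{theorem}

\begin{proof}
Call an end \emph{escaping} if $R\to\infty$ there. Call it \emph{returning} if it lasts an infinite time and visits some compact subset of the collision-free phase space at arbitrarily late times. By von Zeipel's theorem, an end at finite time is either a collision or escaping. By Saari's theorem, the initial conditions that lead to collision have measure zero \cite{saari,dq}. Discard them.

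Consider an end of infinite duration that is not escaping. Then $\rho$ is bounded along a sequence $t_j\to\infty$. By Lemma~\ref{escape}, $\dot\rho\le1/(m\sqrt{2\rho})$ at all times, since otherwise the end would be escaping. Hence $I$ is at most some constant $M$ on all the intervals $[t_j,t_j+2]$. Each of them contains an instant at which
\[
\ddot I=I(t_j+2)-2I(t_j+1)+I(t_j)\le2M.
\]
By (\ref{lj}), $U$ and $|\dot x|$ are bounded at these instants. The end is therefore returning.

Let $B_1\subset B_2\subset\cdots$ be compact sets whose interiors exhaust phase space. For large $l$, a returning end visits $B_l$ at infinitely many multiples of the time $1/l$. Consider the time-$1/l$ map, which is injective and preserves measure wherever it is defined. Let $B'$ consist of the points of $B_l$ with infinitely many forward returns to $B_l$ and no backward return. The successive images of $B'$ under the first-return map are disjoint subsets of $B_l$ of equal measure, so $B'$ is null. So is the union of its images and preimages.

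With time reversal, this shows that almost every solution has either two returning ends or two escaping ends. In the first case, Poincar\'e's theorem for the first-return maps gives recurrence almost everywhere. In the second, $U=\frac12|\dot x|^2-E\ge|E|$ gives the stated bound.
\end{proof}

\section{Implications for the Entaxy\label{ent}}

Entaxy counts the shapes of a given complexity \cite{entaxy}. I use its cumulative form: let $\mathcal V(C_0)$ be the fraction of the volume of $\sf S$ on which $C\ge C_0$. On that set, some $r_{ab}/R$ is at most $1/C_0$. In the unconstrained ensemble, this gives $\mathcal V(C_0)\le KC_0^{-3}$ at once.

In the relational ensemble, the density of $\nu$ on the sphere is proportional to $(\det\mathbb I)^{-1/2}$, where $\mathbb I$ is the inertia tensor. Use mass-weighted Jacobi vectors ${\bf z}_i$, with ${\bf z}_1$ joining the close pair. The eigenvalues of $\mathbb I$ are $1-\sigma_l$, where $\sigma_1\ge\sigma_2\ge\sigma_3$ are those of $\sum{\bf z}_i{\bf z}_i^{\sf T}$ and have sum 1. Hence
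\[
3\det\mathbb I\ge\sigma_2+\sigma_3\ge\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3=\sum_{i<j}|{\bf z}_i\times{\bf z}_j|^2.
\]
The function $1/|{\bf z}_i\times{\bf z}_j|$ is locally integrable, so the volume is finite. For $N\ge4$, we bound the density using ${\bf z}_2\times{\bf z}_3$ and integrate over $|{\bf z}_1|\le K/C_0$. This again gives $KC_0^{-3}$. For $N=3$, we use ${\bf z}_1\times{\bf z}_2$ and obtain $KC_0^{-2}$.

Theorem~\ref{main} now gives the following law at zero energy. \emph{With probability at least $1-K\varepsilon^\alpha$, at every instant on both sides of $J$,}
\begin{equation}
C\ge\varepsilon\lambda,\qquad
\mathcal V(C)\le\frac{K}{(\varepsilon\lambda)^{3}},\qquad
\min_{a<b}r_{ab}\le\frac{R_J}{2\varepsilon},
\end{equation}
with the exponent 3 replaced by 2 for the relational three-body problem. The last inequality follows from $\varepsilon/R_J\le U\le1/(2\min r_{ab})$. It says that however large the universe becomes, it always contains a close pair, though not necessarily the same one. Clustering in this sense is a conclusion and no longer a proviso.

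Some questions remain. The constant $K$ comes from compactness and is not explicit. The exponent $\alpha_0$ is $1/8$ for three equal masses in the relational ensemble, where $k=2$, and it is very small when $k$ is large. I do not claim that it is optimal: the loss relative to the rate $(N-2)/2$ of a single pause comes from allowing one pause to steer the system into the next. Nor have I shown that almost every solution exists for all time. The results hold whether or not that is true.

\end{document}
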